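\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ot}{\otimes}
\newcommand{\actson}{\curvearrowright}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
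\newcommand{\cW}{\mathcal{W}}
\newcommand{\Mtil}{\widetilde{M}}
\newcommand{\Ntil}{\widetilde{N}}
\newcommand{\Rtil}{\widetilde{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\LARGE\bf A short proof of von Neumann strong rigidity\\[1mm]
for generalized Bernoulli actions}

\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof of the theorem of Popa and Vaes that describes all stable isomorphisms between the II$_1$ factors of certain generalized Bernoulli actions. After one application of malleability and the relative property~(T), a counting argument produces a family of commuting projections, and the isomorphism is read off from a common eigenvector. Cartan subalgebras, orbit equivalence and cocycle superrigidity play no role. One of the original hypotheses turns out to be superfluous, and the base may be any tracial von Neumann algebra.
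\end{abstract}

\section*{Introduction}

Let a countable group $G$ permute the tensor factors of $A=\bigotimes_{G/G_0}(A_0,\tau)$. When $A_0=L^\infty(X_0,\mu_0)$, this is the \emph{generalized Bernoulli action} $G\actson (X_0,\mu_0)^{G/G_0}$. The crossed product $A\rtimes G$ has three evident kinds of symmetries: characters of $G$, automorphisms of $G$ that preserve $G_0$, and trace preserving automorphisms of $A_0$. Building on Popa's work on plain Bernoulli actions \cite{P1,P2}, Popa and Vaes proved in \cite[Theorem 6.2]{PV} that, for suitable $G_0\subset G$, there are no others up to unitary conjugacy. More generally, they determined all stable isomorphisms between such factors. This \emph{von Neumann strong rigidity theorem} gave the first explicit II$_1$ factors without outer automorphisms. Our aim is to prove it in full, by a more direct route. We do not discuss the orbit equivalence results of \cite{PV} on quotients of Bernoulli actions.

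\subsubsection*{Earlier proofs}

Suppose that $B\rtimes\Gamma=(A\rtimes G)^t$. The proof in \cite{PV} first conjugates $L(\Gamma)$ onto $L(G)^t$, using Popa's malleability argument. It continues in five stages. The algebras $L(\Gamma_0)$ and $L(G_0)$ are matched inside an infinite amplification. Then $B$ is placed inside an amplification of $A\rtimes G_0$. A theorem on quasi-regular subalgebras intertwines $B$ into $A$. The conjugacy theorem for Cartan subalgebras \cite{P5} gives a stable orbit equivalence. Finally, this orbit equivalence is identified by means of cocycle superrigidity \cite{P0}.

Later work has a wider scope, but also needs substantial theorems after the first step. Vaes \cite{V2} determined all finite index bimodules under a minimal condition on stabilizers, again through Cartan subalgebras and cocycle superrigidity. Ioana, Popa and Vaes \cite[Sections 5 and 6]{IPV} combine a clustering argument with a general conjugacy criterion for actions. Popa and Vaes \cite{PV2} treat embeddings of Bernoulli crossed products by estimating the height of one group with respect to the other, and then applying a generalization of \cite[Theorem 3.1]{IPV}.

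\subsubsection*{The method}

We keep the first step and replace everything after it by an elementary Hilbert space argument. Think of the case $t=1$ and $L(\Gamma)=L(G)$. For $b\in B$ and $a\in A$, consider the operator
$$D_{b,a}:\ell^2(G)\to\ell^2(G):\xi\mapsto E_{L(G)}(b\xi a)\;.$$
Let $f_{j,i}$ be the projection onto the span of the ranges of the $D_{b,a}$, where $b$ and $a$ have trace zero and sit in the tensor factors $j\in\Gamma/\Gamma_0$ and $i\in G/G_0$. We make three observations.
\begin{enumerate}
\item Every row and every column of the matrix $(f_{j,i})$ is a partition of unity. The only tool needed is that a summable function vanishes on an infinite set on which it is constant.
\item The $f_{j,i}$ commute with all $D_{b,a}$, and hence with each other. This comes from computing $D_{bb',aa'}$ in two ways.
\item Some non-zero $D_{b,a}$ is compact. So the $f_{j,i}$ have a common eigenvector.
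\end{enumerate}
The eigenvalues of this vector define a bijection $\Gamma/\Gamma_0\to G/G_0$. A dimension count shows that the bijection conjugates $\Gamma$ onto $G$, and that the vector is the unitary we are looking for. For general $t$, the same count gives $t=1$.

Several ingredients are borrowed. Section \ref{sec.malleable} is Popa's argument from \cite[Section 4]{P1}, see also \cite[Section 6]{V1}. We use a variant of his deformation that makes sense for every base, and we move along it in small steps, much as in \cite{Fur}. Lemma \ref{lem.mixing} is a form of the mixing lemmas of \cite[Theorem 3.1]{P1}, \cite[Section 6.2]{PV} and \cite[Lemma 4.2]{V2}. The decomposition by tensor length is the one exploited in \cite{Io}, and the idea of locating the base through the stabilizer is from \cite{PV}. The matrix $(f_{j,i})$ is a magic unitary in the sense of quantum permutation groups \cite{Wang}, and Lemma \ref{lem.commute} adapts a device used to compute the quantum symmetries of spheres and hypercubes \cite{BG,BBC}. An auxiliary abelian algebra of operators on $\ell^2(G)$ also serves to recover a group in \cite[Section 3]{IPV}. Our contribution is the argument of Section \ref{sec.rigidity}.

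\subsubsection*{Organization of the paper}

The results are stated in Section \ref{sec.statement}. Section \ref{sec.generalities} contains three lemmas on generalized Bernoulli actions and their modules. Malleability is used in Section \ref{sec.malleable}, and the rigidity theorem is proved in Section \ref{sec.rigidity}. In Section \ref{sec.out} we compute the symmetry groups. Apart from basic von Neumann algebra theory, we quote only the facts on dimensions listed in Subsection \ref{subsec.dim} and, for the closedness of the inner automorphism group, a criterion of Connes.

\section{Statement of the main results}\label{sec.statement}

\subsection{Strong rigidity}

\begin{notation}\label{not.data}
Let $G_0\subset G$ and $\Gamma_0\subset\Gamma$ be countable groups and let $(A_0,\tau)$, $(B_0,\tau)$ be tracial von Neumann algebras different from $\C1$. Put
\begin{alignat*}{3}
I&=G/G_0\;, &\qquad A&=\textstyle\bigotimes_I (A_0,\tau)\;, &\qquad N&=A\rtimes G\;,\\
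J&=\Gamma/\Gamma_0\;, & B&=\textstyle\bigotimes_J (B_0,\tau)\;, & M&=B\rtimes\Gamma\;.
\end{alignat*}
Both shift actions are denoted by $\sigma$. The canonical unitaries are $(u_g)_{g\in G}$ and $(\nu_s)_{s\in\Gamma}$. We write $\iota_i:A_0\to A$ and $\iota_j:B_0\to B$ for the embeddings as the tensor factors $i\in I$ and $j\in J$.
\end{notation}

As in \cite[Definition 6.1]{PV}, we say that $P$ \emph{does not embed in} $R$ when there is no non-zero $*$-homomorphism, unital or not, from $P$ to a matrix algebra $\M_k(R)$.

\begin{theorem}\label{thm.main}
Assume the following conditions, together with the four conditions obtained by exchanging $(\Gamma,\Gamma_0,B)$ and $(G,G_0,A)$.
\begin{itemize}
\item[\rm(H1)] $\Gamma$ is ICC, $\Gamma_0$ is infinite, and $[\Gamma_0:\Gamma_0\cap s\Gamma_0s^{-1}]=\infty$ for all $s\in\Gamma\setminus\Gamma_0$.
\item[\rm(H2)] Some finite family of conjugates of $\Gamma_0$ has finite intersection.
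\item[\rm(H3)] There is a normal subgroup $\Lambda\subset\Gamma$ with the relative property~(T) such that $L(\Lambda)$ does not embed in $L(G_0)$.
\item[\rm(H4)] $L(\Gamma)$ does not embed in $A\rtimes G_0$.
\end{itemize}
Let $t>0$ and let $\pi:M\to N^t$ be a $*$-isomorphism. Then $t=1$, and there are a unitary $u\in N$, an isomorphism $\delta:\Gamma\to G$ with $\delta(\Gamma_0)=G_0$, a character $\omega\in\Char\Gamma$ and a trace preserving isomorphism $\beta:B_0\to A_0$ such that
$$u\,\pi(\nu_s)\,u^*=\omega(s)\,u_{\delta(s)}\qquad\text{and}\qquad u\,\pi(\iota_{s\Gamma_0}(b))\,u^*=\iota_{\delta(s)G_0}(\beta(b))$$
for all $s\in\Gamma$ and $b\in B_0$.
\end{theorem}

Denote by $\Aut(G_0\subset G)$ the group of automorphisms of $G$ that map $G_0$ onto $G_0$.

\begin{corollary}\label{cor.out}
In the situation of Theorem \ref{thm.main}, the fundamental group of $N$ is trivial, $\Inn N$ is closed in $\Aut N$, and
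$$\Out N\cong\Bigl(\Char G\rtimes\frac{\Aut(G_0\subset G)}{\Ad G_0}\Bigr)\times\Aut(A_0,\tau)\;.$$
\end{corollary}

If $A_0=L^\infty(X_0,\mu_0)$ and $B_0=L^\infty(Y_0,\eta_0)$, then $\beta(b)=b\circ\Delta_0$ for an isomorphism of probability spaces $\Delta_0:X_0\to Y_0$. So the two statements above contain \cite[Theorem 6.2]{PV}. Taking matrix algebras or the hyperfinite II$_1$ factor as bases, we get \cite[Theorem 6.3]{PV}. In \cite{PV} it is assumed in addition that $L(\Gamma_0)$ does not embed in $L(G_0\cap gG_0g^{-1})$ for $g\notin G_0$, and symmetrically. We do not need this assumption.

\subsection{Conventions}

Von Neumann algebras have separable predual, and tracial states are faithful and normal. Square brackets $[\;\cdot\;]$ denote the closed linear span in a Hilbert space. Inner products are linear in the first variable. The hypotheses of Theorem \ref{thm.main} are in force throughout, and what we prove for $G$ also holds for $\Gamma$.

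\section{Generalized Bernoulli actions and their modules}\label{sec.generalities}

\subsection{Tensor length}

Let $C=\bigotimes_I(C_0,\tau)$ for some tracial von Neumann algebra $C_0$, and let $S\subset I$ be finite. We write $G_S$ for the pointwise stabilizer of $S$, and $C_S\subset C$ for the tensor product over $S$. Let $C_S^\circ$ be the linear span of the products $\prod_{i\in S}\iota_i(c_i)$ with all $\tau(c_i)=0$. Thus $C_\emptyset^\circ=\C1$ and $L^2(C)=\bigoplus_S[C_S^\circ]$. We abbreviate $\{i\}$ to $i$.

By the Gram--Schmidt process, $L^2(C_0)\ominus\C1$ has an orthonormal basis made of self-adjoint elements of $C_0$. Let $\cC_i$ be its image under $\iota_i$, and put $\cC_*=\bigcup_i\cC_i$. The finite products of elements of $\cC_*$ at distinct sites, including $1$, form an orthonormal basis $\cC$ of $L^2(C)$. It consists of self-adjoint elements, each lying in some $C_S^\circ$. For $A$ and $B$ we use the letters $\cA$ and $\cB$.

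\begin{lemma}\label{lem.group}
\begin{enumerate}
\item There is a finite set $S\subset I$ with $G_S=\{e\}$. In particular, $G\actson I$ is faithful.
\item Among the finite subsets of $I$, only $\emptyset$ has a finite $G$-orbit, and only $\emptyset$ and $\{i\}$ have a finite $G_i$-orbit.
\item If $\delta\in\Aut G$, $\omega\in\Char G$ and $w\in N$ satisfy $wu_g=\omega(g)u_{\delta(g)}w$ for all $g$, then $w\in\C u_h$ for some $h\in G$. In particular, $L(G)'\cap N=\C1$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. By (H2), we can choose $S$ with $G_S$ finite and of minimal order. Then $G_S$ fixes every point of $I$. So it is a finite normal subgroup of an ICC group, and is trivial.

2. Since $G$ is infinite, $I$ is infinite by 1. The group $G$ is transitive on $I$, and (H1) says that all orbits of $G_i$ on $I\setminus\{i\}$ are infinite.

3. The map $x\mapsto u_{\delta(g)}xu_g^*$ permutes the summands of $L^2(N)=\bigoplus_{S,h}[A_S^\circ u_h]$ according to $(S,h)\mapsto(\delta(g)S,\delta(g)hg^{-1})$. It multiplies $w$ by a scalar. So $w$ is supported on pairs with a finite orbit, and these have $S=\emptyset$. If $h$ and $h'$ both have a finite orbit, then $h^{-1}h'$ has a finite conjugacy class, so $h=h'$.
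\end{proof}

\subsection{Dimension of modules}\label{subsec.dim}

Let $\cK$ be a right Hilbert module over a tracial von Neumann algebra $(R,\tau)$. An \emph{$R$-frame} is a family of vectors $\xi_m\in\cK$ such that the maps $y\mapsto\xi_my$ extend to bounded operators $L_m:L^2(R)\to\cK$ with $\sum_mL_mL_m^*=1$. We use the following classical facts, for which see \cite[Chapter 8]{AP}, \cite[Section 2]{Jones} and \cite[Appendix A]{V1}.
\begin{itemize}
\item[(D1)] Frames exist. The algebra of bounded $R$-linear operators on $\cK$ has a faithful normal semifinite trace, given on positive operators by $\Tr_R(T)=\sum_m\langle T\xi_m,\xi_m\rangle$ for any frame. One sets $\dim\cK_R=\Tr_R(1)$.
\item[(D2)] If $0<\dim\cK_R<\infty$, there is a central projection $z\in R$ such that $\cK z$ is non-zero and isomorphic with $q(\C^k\ot L^2(R))$ for some projection $q\in\M_k(R)$.
\item[(D3)] If $R$ is a II$_1$ factor and $\dim\cK_R=t\in(0,\infty)$, then $\cK\cong q(\C^k\ot L^2(R))$ for every projection $q\in\M_k(R)$ with $(\Tr\ot\tau)(q)=t$. The commutant of the right action is $R^t$, and $\cK$ has dimension $1/t$ as a left $R^t$-module.
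\end{itemize}
Suppose that $\cK$ is a $P$-$R$-bimodule and that $T\geq0$ is a non-zero bimodular operator on $\cK$ with $\Tr_R(T)<\infty$. For small $\eps>0$, the spectral subspace of $T$ for $[\eps,\infty)$ is a non-zero subbimodule of finite right dimension. By (D2), we then get a non-zero $*$-homomorphism $P\to\M_k(R)$. Hence \emph{no such $T$ exists when $P$ does not embed in $R$.}

\subsection{Wandering subspaces}

\begin{definition}
Let $\cK$ be a right $(C\rtimes G)$-module. We call a closed subspace $\cW\subset\cK$ \emph{wandering for $C$} if $\cW u_g=\cW$ for all $g\in G$, if $[\cW C]=\cK$, and if
$$\langle\xi c,\eta\rangle=\tau(c)\langle\xi,\eta\rangle\qquad\text{for all}\;\;\xi,\eta\in\cW,\;c\in C\;.$$
Wandering subspaces of left modules are defined in the same way.
\end{definition}

The basic example is $\ell^2(G)\subset L^2(C\rtimes G)$. If $\cW$ is wandering, $\xi\ot c\mapsto\xi c$ defines a unitary $\cW\ot L^2(C)\to\cK$. So $\cK=\bigoplus_S[\cW C_S^\circ]$ and, writing $E$ for the projection onto $\cW$,
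\begin{equation}\label{eq.expand}
\zeta=\sum_{c\in\cC}E(\zeta c)\,c\qquad\text{and}\qquad\|\zeta\|^2=\sum_{c\in\cC}\|E(\zeta c)\|^2\qquad\text{for all}\;\;\zeta\in\cK\;.
\end{equation}

In the next two lemmas, $G\actson(Q,\tau)$ is any trace preserving action, and we put $R=Q\rtimes G$ and $\Rtil=(Q\ot C)\rtimes G$.

\begin{lemma}\label{lem.finite}
Let $\cK$ be a right $\Rtil$-module and $\cW\subset\cK$ an $R$-submodule that is wandering for $C$, with $\dim\cW_R<\infty$. Let $w$ be a bounded $\Rtil$-linear operator on $\cK$ and let $c\in C_S^\circ$. Then the operator $T:\cW\to\cW:T\xi=E(w\xi c)$ is $(Q\rtimes G_S)$-linear, and $\Tr_{Q\rtimes G_S}(T^*T)<\infty$.
\end{lemma}
\begin{proof}
Linearity holds because $c$ commutes with $Q\rtimes G_S$. For $\zeta\in\cK$, let $\zeta_S$ be its component in $[\cW C_S^\circ]$. We have
$$\|E(\zeta u_gc)\|=\|E(\zeta\sigma_g(c))\|\leq\|c\|_2\,\|\zeta_{gS}\|\;.$$
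Each set $gS$ arises from at most $|S|!$ cosets $gG_S$, so that
$$\sum_{g\in G/G_S}\|E(\zeta u_gc)\|^2\leq|S|!\,\|c\|_2^2\,\|\zeta\|^2\;.$$
Let $(\xi_m)$ be an $R$-frame of $\cW$. Since $L^2(R)=\bigoplus_{g\in G/G_S}u_gL^2(Q\rtimes G_S)$, the vectors $\xi_mu_g$, with $g$ running through coset representatives, form a $(Q\rtimes G_S)$-frame. Taking $\zeta=w\xi_m$ and summing over $m$, we find
$$\Tr_{Q\rtimes G_S}(T^*T)\leq|S|!\,\|c\|_2^2\,\|w\|^2\dim\cW_R\;.\qedhere$$
\end{proof}

\begin{lemma}\label{lem.mixing}
Suppose that $P$ does not embed in $Q\rtimes G_0$. Let $\psi,\psi':P\to\M_k(R)$ be normal $*$-homomorphisms and let $w\in\psi(1)\M_k(\Rtil)\psi'(1)$ satisfy $\psi(x)w=w\psi'(x)$ for all $x\in P$. Then $w\in\M_k(R)$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem.finite} to $\cW=\C^k\ot L^2(R)\subset\C^k\ot L^2(\Rtil)$, to left multiplication by $w$, and to any $c\in C_S^\circ$ with $S\neq\emptyset$. We have $\psi(x)T=T\psi'(x)$ and $T=T\psi'(1)$. So $T^*T$ is an operator of finite trace on the $P$-$(Q\rtimes G_S)$-bimodule $\psi'(1)\cW$, commuting with both actions. As $G_S$ lies in a conjugate of $G_0$, the algebra $P$ does not embed in $Q\rtimes G_S$, and $T=0$. By \eqref{eq.expand}, $w\cW\subset\cW$. This means that $w\in\M_k(R)$.
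\end{proof}

\section{Malleability and an invariant wandering subspace}\label{sec.malleable}

From now on we fix $\pi:M\to N^t$ and regard it as an $M$-$N$-bimodule $\cH$ with $\dim\cH_N=t$, on which $M$ is the commutant of the right $N$-action. By (D3), the conjugate of $\cH$ is an $N$-$M$-bimodule of the same kind, with $1/t$ in place of $t$. This is what we mean when we argue \emph{by symmetry}.

\begin{proposition}\label{prop.wandering}
There is a subspace $\cW\subset\cH$ that is wandering for $A$ and satisfies $\nu_s\cW=\cW$ for all $s\in\Gamma$. It has $\dim\cW_{L(G)}=t$.
\end{proposition}
\begin{proof}
Since $L(G)$ is a II$_1$ factor, we may take $\cH=p(\C^n\ot L^2(N))$ and $M=p\M_n(N)p$ with $p\in\M_n(L(G))$.

{\bf Step 1: the deformation.} Consider the generalized Bernoulli action of $G\actson I$ with base $A_0\ot A_0\ot L^\infty[0,1]$. Write its crossed product as
$$\Ntil=(A\ot A^{(2)}\ot Z)\rtimes G\;,$$
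where $A^{(2)}$ is a second copy of $A$, and put $\Mtil=p\M_n(\Ntil)p\supset M$. View the base as $L^\infty([0,1],A_0\ot A_0)$. For $r\in[0,1]$, take the automorphism of the base that is the flip over $[0,r]$ and the identity over $(r,1]$. Applying it at every site, we get an automorphism $\alpha_r$ of $\Ntil$ that fixes $L(G)$ pointwise, and hence an automorphism $\alpha_r$ of $\Mtil$. We have $\alpha_0=\id$ and $\alpha_1(A)=A^{(2)}$. The map $r\mapsto\alpha_r(x)$ is $\|\cdot\|_2$-continuous for $x$ in the base, and therefore for all $x\in\Mtil$.

By (H4) and Lemma \ref{lem.mixing}, with $Q=A$ and $C=A^{(2)}\ot Z$, we have $L(\Gamma)'\cap\Mtil\subset M$. By Lemma \ref{lem.group}.3, this relative commutant is trivial. Applying $\alpha_r$, we get
\begin{equation}\label{eq.irreducible}
\alpha_r(L(\Gamma))'\cap\Mtil=\C p\qquad\text{for all}\;\;r\in[0,1]\;.
\end{equation}

{\bf Step 2: from $\alpha_0$ to $\alpha_1$.} Define
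$$V(r,r')=\{v\in\Mtil\mid\alpha_r(\nu_\lambda)\,v=v\,\alpha_{r'}(\nu_\lambda)\;\;\text{for all}\;\;\lambda\in\Lambda\}\;.$$
Let $\Gamma$ act on $L^2(\Mtil)$ by $\zeta\mapsto\alpha_r(\nu_s)\zeta\alpha_{r'}(\nu_s)^*$. As $|r-r'|\to0$, the vector $p$ becomes almost invariant, uniformly in $r$. By the relative property~(T), there is an integer $m$ such that a non-zero $\Lambda$-invariant vector exists whenever $|r-r'|\leq1/m$. Its polar part is a non-zero element of $V(r,r')$.

Because $\Lambda$ is normal, $V(r,r')$ is globally invariant under this action of $\Gamma$. So the supremum of the left supports of its elements commutes with $\alpha_r(L(\Gamma))$. By \eqref{eq.irreducible}, it equals $p$ when $|r-r'|\leq1/m$. In that case, if $v\in V(0,r)$ is non-zero, then $vV(r,r')$ is a non-zero subspace of $V(0,r')$. After $m$ steps, we reach a non-zero $v\in V(0,1)$.

{\bf Step 3: intertwining $L(\Lambda)$ into $L(G)$.} The subspace $\C^n\ot L^2((A\ot Z)\rtimes G)$ of $\C^n\ot L^2(\Ntil)$ is wandering for $A^{(2)}$. Let $E$ be the projection onto it, and put $T\xi=E(v\alpha_1(\xi))$ for $\xi\in\cH$. The operator $T$ is right $L(G)$-linear and commutes with $\nu_\lambda$ for $\lambda\in\Lambda$. Let $\eps_1,\ldots,\eps_n$ be the standard basis of $\C^n$. The vectors $p(\eps_l\ot a)$, with $1\leq l\leq n$ and $a\in\cA$, form an $L(G)$-frame of $\cH$. So \eqref{eq.expand} gives
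$$\Tr_{L(G)}(T^*T)=\sum_{l,a}\|E(v(\eps_l\ot1)\alpha_1(a))\|^2=\sum_l\|v(\eps_l\ot1)\|^2\in(0,\infty)\;.$$
A spectral subspace of $T^*T$ is thus a non-zero $L(\Lambda)$-$L(G)$-subbimodule of $\cH$ of finite right dimension. By (D3), it is isomorphic with $q(\C^k\ot\ell^2(G))$, where $L(\Lambda)$ acts through a normal unital $*$-homomorphism $\psi:L(\Lambda)\to q\M_k(L(G))q$. The images in $\cH$ of the columns of $q$ form a non-zero $\zeta\in p\M_{n,k}(L^2(N))q$ with $x\zeta=\zeta\psi(x)$. As in \cite[Theorem 2.1]{P1}, we pass to the polar part and get a non-zero $w\in p\M_{n,k}(N)q$ such that
$$xw=w\psi(x)\qquad\text{for all}\;\;x\in L(\Lambda)\;.$$

{\bf Step 4: the subspace $\cW$.} For $s\in\Gamma$, the element $y_s=w^*\nu_sw$ satisfies $\psi(\nu_sx\nu_s^*)y_s=y_s\psi(x)$ for all $x\in L(\Lambda)$. By (H3) and Lemma \ref{lem.mixing}, with $Q=\C$ and $C=A$, we have $y_s\in\M_k(L(G))$. Define
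$$\cW=[\,\nu_sw\xi\mid s\in\Gamma,\;\xi\in\C^k\ot\ell^2(G)\,]\;.$$
This space is invariant under $\Gamma$ on the left and $G$ on the right. For $\xi,\eta\in\C^k\ot\ell^2(G)$ and $a\in A$,
$$\langle\nu_sw\xi a,\nu_{s'}w\eta\rangle=\langle(y_{s'^{-1}s}\,\xi)a,\eta\rangle=\tau(a)\langle y_{s'^{-1}s}\,\xi,\eta\rangle=\tau(a)\langle\nu_sw\xi,\nu_{s'}w\eta\rangle\;.$$
The projection onto $[\cW A]$ is non-zero and belongs to $L(\Gamma)'\cap M$, so $[\cW A]=\cH$. Hence $\cW$ is wandering for $A$. Finally, the identifications $\cH=\cW\ot L^2(A)$ and $L^2(N)=\ell^2(G)\ot L^2(A)$ show that an $L(G)$-frame of $\cW$ is an $N$-frame of $\cH$. So $\dim\cW_{L(G)}=t$.
\end{proof}

\section{Von Neumann strong rigidity}\label{sec.rigidity}

Fix $\cW$ as in Proposition \ref{prop.wandering}. By symmetry, there is a subspace $\cW'\subset\cH$ that is wandering for the left action of $B$, is invariant under the right action of $G$, and has dimension $1/t$ as a left $L(\Gamma)$-module. In the rest of the proof, we only use (H1) and (H2).

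\subsection{A counting argument}

For finite $F\subset J$, let $q_F$ be the projection of $\cH$ onto $[B_F^\circ\cW']$. These projections sum to $1$, commute with the right action of $G$, and satisfy $\nu_sq_F\nu_s^*=q_{sF}$.

\begin{lemma}\label{lem.count}
Let $\Sigma\subset\Gamma$ and $H\subset G$ be subgroups. Let $T:\cW\to\cH$ be a bounded $L(\Sigma)$-$L(H)$-bimodular operator with $\Tr_{L(H)}(T^*T)<\infty$. Then $q_FT=0$ for every $F$ whose $\Sigma$-orbit is infinite.
\end{lemma}
\begin{proof}
The non-negative function $F\mapsto\Tr_{L(H)}(T^*q_FT)$ has a finite sum. It is constant on $\Sigma$-orbits, because $T^*q_{sF}T=\nu_s(T^*q_FT)\nu_s^*$ for $s\in\Sigma$.
\end{proof}

Take for $T$ the inclusion map, with $\Sigma=\Gamma$ and $H=G$. By Lemma \ref{lem.group}.2, we get $\cW\subset\cW'$. By symmetry,
$$\cW=\cW'\;.$$
Let $E$ be the projection of $\cH$ onto $\cW$. For $b\in B$ and $a\in A$, define
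$$D_{b,a}:\cW\to\cW:D_{b,a}\,\xi=E(b\xi a)\;.$$
Note that $D_{b,a}^*=D_{b^*,a^*}$. By Lemma \ref{lem.finite}, with $Q=\C$,
\begin{equation}\label{eq.finite}
\Tr_{L(G_S)}(D_{b,a}^*D_{b,a})<\infty\qquad\text{for all}\;\;b\in B,\;a\in A_S^\circ\;.
\end{equation}
For finite $F\subset J$ and $S\subset I$, put
$$\cW_{F,S}=[\,E(B_F^\circ\,\cW\,A_S^\circ)\,]\;.$$
Then $\nu_s\cW_{F,S}u_g^*=\cW_{sF,gS}$.

\begin{proposition}\label{prop.magic}
Let $j\in J$ and $i\in I$.
\begin{enumerate}
\item $\cW_{j,S}\,A_S\subset[B_j\cW]$ and $B_F\,\cW_{F,i}\subset[\cW A_i]$ for all finite $S$ and $F$.
\item $\cW_{j,S}=0$ unless $|S|=1$, and $\cW_{F,i}=0$ unless $|F|=1$.
\item There are orthogonal decompositions $\cW=\bigoplus_{l\in I}\cW_{j,l}$ and $\cW=\bigoplus_{k\in J}\cW_{k,i}$.
\end{enumerate}
\end{proposition}
\begin{proof}
By symmetry, it suffices to prove the first half of each statement.

1. Let $b\in B_j^\circ$, $a\in A_S^\circ$ and $a'\in A_S$. The operator $T\xi=(D_{b,a}\xi)a'$ is $L(\Gamma_j)$-$L(G_S)$-bimodular, and $T^*T$ has finite trace by \eqref{eq.finite}. By Lemmas \ref{lem.count} and \ref{lem.group}.2, the range of $T$ lies in $\cW\oplus[B_j^\circ\cW]=[B_j\cW]$.

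2 and 3. Clearly $\cW_{j,\emptyset}=0$. Let $S\neq\emptyset$ and $l\in I$. We claim that
$$\cW_{j,S}\perp\cW_{j,l}\quad\text{if}\;\;S\neq\{l\}\;,\qquad\text{and}\qquad\cW_{j,S}\subset\cW_{j,l}\quad\text{if}\;\;l\in S\;.$$
For the first assertion, take $\xi\in\cW_{j,l}$. By 1, $B_j\xi\subset[\cW A_l]$, which is orthogonal to $\cW A_S^\circ$. So $\xi\perp B_j^\circ\cW A_S^\circ$. For the second, take $\xi\in\cW_{j,S}$ and $a\in\cA_l$. The vector $\xi a$ is orthogonal to $\cW$ and lies in $[B_j\cW]$ by 1. So $\xi a\in[B_j^\circ\cW]$. Since $\tau(a^2)=1$, we get $\xi=E((\xi a)a)\in\cW_{j,l}$.

The claim shows that $\cW_{j,S}=0$ for $|S|\geq2$ and that the $\cW_{j,l}$, $l\in I$, are mutually orthogonal. If $\xi\in\cW$ is orthogonal to all of them and $b\in\cB_j$, then $b\xi\perp\cW A_S^\circ$ for every $S$. So $\|\xi\|=\|b\xi\|=0$.
\end{proof}

By Proposition \ref{prop.magic}.2, formula \eqref{eq.expand} and its left-handed version reduce to
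\begin{equation}\label{eq.linear}
b\xi=\sum_{c\in\cA_*}(D_{b,c}\,\xi)\,c\qquad\text{and}\qquad\xi a=\sum_{d\in\cB_*}d\,(D_{d,a}\,\xi)
\end{equation}
for all $\xi\in\cW$, $b\in\cB_*$ and $a\in\cA_*$. The operators appearing in these sums are self-adjoint.

\subsection{Commuting projections}

Let $f_{j,i}$ be the projection of $\cW$ onto $\cW_{j,i}$. For $\xi\in\cW$, the vector $b\xi a$ is $\|\cdot\|_2$-continuous in $b$ and in $a$ separately. So $\cW_{j,i}$ is spanned by the ranges of the operators $D_{b,a}$ with $b\in\cB_j$ and $a\in\cA_i$, and $f_{j,i}$ belongs to the von Neumann algebra that they generate.

\begin{lemma}\label{lem.commute}
Every $f_{j,i}$ commutes with every $D_{b,a}$, $b\in B$, $a\in A$. In particular, the projections $f_{j,i}$ commute with each other.
\end{lemma}
\begin{proof}
Let $b\in\cB_j$, $a\in\cA_i$, $b'\in\cB_k$ and $a'\in\cA_l$. We first show that $f_{j,i}$ commutes with $D_{b',a'}$. If $k=j$ or $l=i$, the range of the self-adjoint operator $D_{b',a'}$ is contained in $\cW_{j,i}$ or orthogonal to it, by Proposition \ref{prop.magic}.3, and we are done.

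Suppose that $k\neq j$ and $l\neq i$. For $\xi,\eta\in\cW$, the first formula in \eqref{eq.linear} gives
$$\langle bb'\xi aa',\eta\rangle=\langle(b'\xi)aa',b\eta\rangle=\sum_{c,c'\in\cA_*}\tau(c'aa'c)\,\langle D_{b,c}D_{b',c'}\xi,\eta\rangle\;.$$
Since $a$ and $a'$ sit at distinct sites, $\tau(c'aa'c)$ equals $1$ if $\{c,c'\}=\{a,a'\}$ and $0$ otherwise. Hence,
$$D_{bb',aa'}=D_{b,a}D_{b',a'}+D_{b,a'}D_{b',a}\;.$$
The second formula in \eqref{eq.linear} gives
$$\langle bb'\xi aa',\eta\rangle=\langle bb'(\xi a),\eta a'\rangle=\sum_{d,d'\in\cB_*}\tau(d'bb'd)\,\langle D_{d',a'}D_{d,a}\xi,\eta\rangle\;,$$
and hence,
$$D_{bb',aa'}=D_{b',a'}D_{b,a}+D_{b,a'}D_{b',a}\;.$$
Comparing both expressions, we see that $D_{b',a'}$ commutes with $D_{b,a}$. As $b\in\cB_j$ and $a\in\cA_i$ are arbitrary, it commutes with $f_{j,i}$.

Now consider $f_{j,i}\ot1$ on $\cH=\cW\ot L^2(A)$. This operator commutes with $E$ and with the right action of $A$. By \eqref{eq.linear} and what we just proved, it commutes with the left action of $\cB_*$, which generates $B$. The lemma follows.
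\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
For every bijection $\phi:J\to I$, define
$$\cW_\phi=\bigcap_{j\in J}\cW_{j,\phi(j)}\;,$$
and let $\Phi$ be the set of those $\phi$ for which $\cW_\phi\neq0$. By Proposition \ref{prop.magic}.3, the spaces $\cW_\phi$ are mutually orthogonal. We have $\nu_s\cW_\phi u_g^*=\cW_{g\phi s^{-1}}$. So $G$ and $\Gamma$ act on $\Phi$. Both actions are free, because the actions on $I$ and $J$ are faithful.

{\bf The set $\Phi$ is not empty.} Take a finite $S\subset I$ with $G_S=\{e\}$ and a non-zero $a\in A_S^\circ$. By \eqref{eq.finite}, $D_{b,a}$ is a Hilbert--Schmidt operator for every $b\in B$. Since $\cW a\neq0$ and $[B\cW]=\cH$, we can choose $b$ with $D_{b,a}\neq0$. Then $D_{b,a}^*D_{b,a}$ has a non-zero finite-dimensional eigenspace. By Lemma \ref{lem.commute}, this eigenspace is invariant under the commuting projections $f_{j,i}$, and so contains a common eigenvector. By Proposition \ref{prop.magic}.3, every row and every column of $(f_{j,i})$ has exactly one entry that fixes this vector. So the vector belongs to some $\cW_\phi$.

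{\bf Counting dimensions.} Let $\kappa\in\{1,2,\ldots,\infty\}$ be the sum of the Hilbert space dimensions of the $\cW_\phi$, where $\phi$ runs through representatives of the $G$-orbits in $\Phi$. Since $G$ acts freely on $\Phi$, the right $L(G)$-module $\bigoplus_{\phi\in\Phi}\cW_\phi$ is a direct sum of $\kappa$ copies of $\ell^2(G)$. Therefore
$$1\leq\kappa\leq\dim\cW_{L(G)}=t\;.$$
By symmetry, $1\leq1/t$. We conclude that $t=\kappa=1$. So $G$ acts simply transitively on $\Phi$, each $\cW_\phi$ with $\phi\in\Phi$ is a line, and these lines span $\cW$. By symmetry, $\Gamma$ also acts simply transitively on $\Phi$.

{\bf Reading off the isomorphism.} Choose $\phi\in\Phi$ that sends the coset $\Gamma_0$ to the coset $G_0$. Since $G\phi=\Phi=\phi\Gamma$, the formula $\delta(s)=\phi s\phi^{-1}$ defines an isomorphism $\delta:\Gamma\to G$. It satisfies $\delta(\Gamma_0)=G_0$ and $\phi(s\Gamma_0)=\delta(s)G_0$. Fix a unit vector $\xi\in\cW_\phi$. The line $\cW_\phi$ is invariant under the representation $\zeta\mapsto\nu_s\zeta u_{\delta(s)}^*$ of $\Gamma$. So there is a character $\omega$ with
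$$\nu_s\,\xi=\omega(s)\,\xi\,u_{\delta(s)}\qquad\text{for all}\;\;s\in\Gamma\;.$$
By Lemma \ref{lem.commute}, all $D_{b,a}$ preserve $\cW_\phi=\C\xi$. Together with \eqref{eq.linear} and Proposition \ref{prop.magic}.1, this gives $B_j\xi\subset[\xi A_{\phi(j)}]$ and $\xi A_{\phi(j)}\subset[B_j\xi]$. Thus,
$$[B_j\,\xi]=[\xi\,A_{\phi(j)}]\qquad\text{for all}\;\;j\in J\;.$$

As $t=1$, we have $\cH=L^2(N)$, with $M$ acting through $\pi$. The vectors $\xi u_g$ form an orthonormal basis of the wandering subspace $\cW$. So $y\mapsto\xi y$ extends to a unitary operator on $L^2(N)$, which means that $\xi$ is a unitary element of $N$. Put $u=\xi^*$. The last two displayed formulas become
$$u\pi(\nu_s)u^*=\omega(s)u_{\delta(s)}\qquad\text{and}\qquad u\pi(B_j)u^*=A_{\phi(j)}\;.$$
For $j=\Gamma_0$, the second equality yields a trace preserving isomorphism $\beta:B_0\to A_0$. Conjugating by $\nu_s$, we get the required formula at the site $s\Gamma_0$.
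\end{proof}

\section{Computation of the symmetry groups}\label{sec.out}

\begin{proof}[Proof of Corollary \ref{cor.out}]
By Theorem \ref{thm.main}, the data $(\Gamma,\Gamma_0,B_0)$ and $(G,G_0,A_0)$ are isomorphic. So we may assume that they coincide. The theorem then says that $N$ has trivial fundamental group and that the natural homomorphism
$$\bigl(\Char G\rtimes\Aut(G_0\subset G)\bigr)\times\Aut(A_0,\tau)\to\Out N$$
is surjective. Suppose that the automorphism given by $(\omega,\delta,\beta)$ is inner. By Lemma \ref{lem.group}.3, it equals $\Ad u_h$ for some $h\in G$. Hence $\omega=1$ and $\delta=\Ad h$. The automorphism preserves the tensor factor at the site $G_0$ and acts on it as $\beta$, so $h\in G_0$ and $\beta=\id$. Conversely, for $h\in G_0$, the triple $(1,\Ad h,\id)$ gives $\Ad u_h$. This proves the formula for $\Out N$.

By \cite[Section 3]{Connes}, $\Inn N$ is closed in $\Aut N$ if and only if every bounded sequence $x_n\in N$ with $\|[x_n,y]\|_2\to0$ for all $y\in N$ satisfies $\|x_n-\tau(x_n)1\|_2\to0$. Take such a sequence and let $G$ act on $L^2(N)$ by conjugation. Since $\Lambda$ is normal and has the relative property~(T), the orthogonal complement of the $\Lambda$-invariant vectors is a subrepresentation without almost invariant vectors. So $x_n$ is asymptotically contained in $L(\Lambda)'\cap N$, which lies in $L(G)$ by Lemma \ref{lem.mixing}. We may thus assume that $x_n\in L(G)$. For $a\in\cA_i$, we then have
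$$\|[x_n,a]\|_2^2=2\sum_{g\notin G_i}|\tau(x_nu_g^*)|^2\;.$$
Letting $i$ run through a finite set $S$ with $G_S=\{e\}$, we get $\|x_n-\tau(x_n)1\|_2\to0$.
\end{proof}

\end{document}
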